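\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\pt}{\partial}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dbl}{d_{\mathrm{BL}}}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Quasineutral limit for Vlasov--Poisson with perturbations of optimal size via a weak-strong stability estimate}
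\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quasineutral limit of the Vlasov--Poisson system on the torus of dimension $d\ge2$. We show that the limit persists under rough perturbations of analytic data of Wasserstein size $e^{-K/\e}$, where $\e$ is the Debye length and $K>0$ is arbitrary, and that no slower rate is admissible. The perturbed solution may be any bounded weak solution, with no assumption on its support in velocity or on its spatial density.
\end{abstract}

\section{Introduction}

Consider a gas of electrons moving in a fixed uniform background of ions, on the torus $\bt^d=\br^d/\bz^d$ with $d\ge2$. At time $t$ its state is a probability distribution $f(t,x,v)$ on the phase space $Z:=\bt^d\times\br^d$. If $\e\in(0,1]$ denotes the Debye length, measured in units of the size of the domain, then $f$ obeys the Vlasov--Poisson system
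\begin{equation}\label{vp}
\left\{\begin{array}{l}
\pt_t f+v\cdot\na_x f+E_f\cdot\na_v f=0,\\[2pt]
E_f=-\na_xU,\qquad -\e^2\Delta_xU=\rho_f-1,\qquad \rho_f=\int_{\br^d}f\,dv,\\[2pt]
f|_{t=0}=f_0\ge0,\qquad \int_Zf_0\,dx\,dv=1,
\end{array}\right.
\end{equation}
whose energy is
$$
\mathcal E(f(t)):=\frac12\int_Z|v|^2f\,dx\,dv+\frac{\e^2}2\int_{\bt^d}|E_f|^2\,dx .
$$
The \emph{quasineutral limit} is the limit $\e\to0$. Formally it leads to the kinetic incompressible Euler system
\begin{equation}\label{formal}
\pt_tg+v\cdot\na_xg-\na_xU\cdot\na_vg=0,\qquad \int_{\br^d}g\,dv=1 .
\end{equation}

Grenier \cite{Gr96} proved this limit, after filtering the plasma oscillations, for data that are uniformly analytic in $x$. Brenier \cite{Br00} and Masmoudi \cite{Mas} proved it for asymptotically monokinetic data. In general it is false, because of the two-stream instability: Han-Kwan and Hauray \cite{HKH} showed that it can be destroyed by perturbations of size $\e^N$, for any $N$. One is thus led to ask for which rates $\varphi(\e)$ the limit survives a rough perturbation of Wasserstein size $\varphi(\e)$.

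In dimension one, Han-Kwan and Iacobelli \cite{HI1} showed that $\varphi(\e)=\exp(-K/\e)$ is enough, by means of Hauray's weak-strong estimate \cite{Hau}. For $d=2,3$ they obtained in \cite{HI} a doubly exponential rate $\exp(-\exp(K\e^{-\zeta}))$, for uniformly bounded data of bounded energy supported in $\{|v|\le\e^{-\gamma}\}$. Under the same assumptions, Iacobelli \cite{Iac} used kinetic Wasserstein distances to reach
\begin{equation}\label{record}
\varphi(\e)=\exp(-K\e^{-\zeta}),\qquad
\zeta=\begin{cases}2+4\max\{\beta,\gamma\},\ \ \beta>2,&d=2,\\ 2+2\max\{38,3\gamma\},&d=3.\end{cases}
\end{equation}
In particular $\zeta>10$ for $d=2$ and $\zeta\ge78$ for $d=3$. To our knowledge this is the best result available for \eqref{vp}; see the survey \cite{Iac26}. For ions with thermalized electrons, Griffin-Pickering and Iacobelli \cite{GPI} obtained $\zeta=11$ for $d=2$ and $\zeta\ge62$ for $d=3$, and left the optimal exponent open. All these multidimensional results go through estimates of Loeper's type \cite{Loe}, in which the $L^\infty$ norm of the density of the perturbed solution enters the growth rate.

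Here we prove that the optimal exponent for \eqref{vp} is $\zeta=1$ in every dimension, and we remove the assumption on the support. The main tool is a stability estimate whose growth rate depends on the unperturbed solution alone.

\medskip
We first fix the distances and the notions of solution.

\begin{defi}
For a finite signed measure $\nu$ on $Z$ or on $\bt^d$, let $\|\nu\|_\TV$ be its total variation and
$$
\|\nu\|_*:=\sup\Big\{\int\phi\,d\nu\ :\ \phi\in C^1,\ |\phi|\le1,\ |\na\phi|\le1\Big\}.
$$
The bounded Lipschitz distance between two probability measures is $\dbl(\mu,\nu):=\|\mu-\nu\|_*$. We denote by $W_1$ and $W_2$ the usual Wasserstein distances.
\end{defi}

The distance $\dbl$ metrizes narrow convergence. It satisfies $\dbl\le2$ and $\dbl\le W_1\le W_2$.

\begin{defi}\label{def:sol}
Let $f$ be a narrowly continuous curve of probability measures on $Z$, defined on $[0,T]$. We call $f$ a \emph{bounded solution} of \eqref{vp} if $f\in L^\infty([0,T]\times Z)$ and
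\begin{equation}\label{weak}
\int\psi(t)f(t)-\int\psi(0)f_0=\int_0^t\!\!\int\big(\pt_s\psi+v\cdot\na_x\psi+E_f\cdot\na_v\psi\big)f(s)\,ds
\end{equation}
for all $t\in[0,T]$ and $\psi\in C^1_c([0,T]\times Z)$. We call it a \emph{strong solution} if $E_f\in C([0,T];C^1(\bt^d))$ and \eqref{weak} holds. A strong solution need not have a density on $Z$.
\end{defi}

One always has $E_f\in L^\infty_tL^1_x$, so \eqref{weak} makes sense. The weak solutions of Arsenev \cite{Ar} are bounded solutions, and they satisfy $\|f(t)\|_\infty\le\|f_0\|_\infty$ and $\mathcal E(f(t))\le\mathcal E(f_0)$.

The next definition lists what we need to know about the unperturbed solutions.

\begin{defi}\label{def:reg}
A family $(g_\e)$ of strong solutions of \eqref{vp} on $[0,T_0]$, with data $g_{0,\e}$, is \emph{regular} if:
\begin{itemize}
\item there is $\Lambda\ge1$ such that $\e^2\|\na_xE_{g_\e}\|_{L^\infty([0,T_0]\times\bt^d)}\le\Lambda^2$ for all $\e$;
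\item there are correctors $\cC_\e(t,x)\in\br^d$ with $\sup_\e\|\na_x\cC_\e\|_\infty<\infty$, and a weak solution $g$ of \eqref{formal}, such that $\sup_{t\le T_0}W_1(\widetilde g_\e(t),g(t))\to0$ as $\e\to0$.
\end{itemize}
Here and below, the filtered distribution $\widetilde h_\e(t)$ is the image of $h_\e(t)$ under $(x,v)\mapsto(x,v-\cC_\e(t,x))$.
\end{defi}

The first condition holds as soon as $\rho_{g_\e}$ is bounded in a H\"older space. A homogeneous equilibrium $\mu(v)$ with finite first moment gives a regular family, whether it is stable or not. The main example comes from Grenier's theorem \cite[Theorems 1.1.2 and 1.1.3]{Gr96}, see also \cite[Proposition 1.5]{HI}. We state it in the scaling \eqref{vp}, with the analytic norms $\|h\|_{B_\delta}:=\sum_{k\in\bz^d}|\widehat h(k)|\delta^{|k|}$.

\begin{prop}[Grenier]\label{grenier}
Let $\delta_0>1$ and $R_0,C_0>0$. Let $g_{0,\e}$ be continuous probability densities, vanishing for $|v|>R_0$, such that
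$$
\sup_v\|g_{0,\e}(\cdot,v)\|_{B_{\delta_0}}\le C_0,\qquad \|\rho_{g_{0,\e}}-1\|_{B_{\delta_0}}\le C_0\,\e .
$$
Assume that $\e E_{g_{0,\e}}$, and $g_{0,\e}(\cdot,v)$ for every $v$, converge in the sense of distributions as $\e\to0$. Then there are $T_0>0$, $\delta_1>1$ and solutions of \eqref{vp} with data $g_{0,\e}$, of the form
$$
g_\e(t,x,v)=\int_{|\theta|\le R_0}\rho_\e^\theta(t,x)\,\delta_{v=v_\e^\theta(t,x)}\,d\theta,
$$
with the following properties.
\begin{itemize}
\item The functions $\rho^\theta_\e$ and $v_\e^\theta$ are bounded in $C([0,T_0];B_{\delta_1})$, uniformly in $\theta$ and $\e$.
\item There are gradient fields $d_\pm\in L^\infty([0,T_0];C^1(\bt^d))$ such that, setting
$\cC_\e=\frac1i\big(d_+e^{it/\e}-d_-e^{-it/\e}\big)$,
the pair $(\rho_\e^\theta,v_\e^\theta-\cC_\e)$ converges uniformly on $[0,T_0]\times\bt^d$ for every $\theta$. Its limit $(\rho^\theta,v^\theta)$ defines a weak solution $g=\int\rho^\theta\delta_{v=v^\theta}\,d\theta$ of \eqref{formal}.
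\end{itemize}
\end{prop}

These solutions form a regular family. Indeed $\e^2\|\na_xE_{g_\e}\|_\infty\le\|\rho_{g_\e}\|_{B_{\delta_1}}$, and the convergence in $W_1$ follows by dominated convergence in $\theta$.

\medskip
Our main result reads as follows.

\begin{thm}\label{thm1}
For every $d\ge2$ there is $\kappa=\kappa(d)>0$ with the following property. Let $(g_\e)$ be a regular family on $[0,T_0]$, let $K>0$ be arbitrary, and set
$$
T:=\min\{T_0,\kappa K/\Lambda\}.
$$
For small $\e$, let $f_\e$ be any bounded solution of \eqref{vp} on $[0,T]$, with datum $f_{0,\e}$, such that:
\begin{itemize}
\item (size) $\|f_\e\|_{L^\infty([0,T]\times Z)}\le e^{\kappa K/\e}$;
\item (perturbation) $\dbl(f_{0,\e},g_{0,\e})\le e^{-K/\e}$;
\item (tail) at least one of $g_{0,\e}$, $f_{0,\e}$ gives mass at most $e^{-K/\e}$ to $\{|v|>e^{\kappa K/\e}\}$.
\end{itemize}
Then $\sup_{t\le T}\dbl(f_\e(t),g_\e(t))\le e^{-K/(4\e)}$ for small $\e$, and $\sup_{t\le T}\dbl(\widetilde f_\e(t),g(t))\to0$.

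If moreover $\int|v|^2(f_\e(t)+g_{0,\e})\le e^{\kappa K/\e}$ for all $t\in[0,T]$, then
\begin{equation}\label{conv}
\lim_{\e\to0}\ \sup_{t\in[0,T]}W_1(\widetilde f_\e(t),g(t))=0 .
\end{equation}
\end{thm}

\begin{remark}\label{rem:compare}
The tail condition is automatic for the data of Proposition \ref{grenier}. More generally it holds if the $g_{0,\e}$ have a uniformly bounded moment of some order larger than $1/\kappa$, for instance Maxwellian tails. In these cases it puts no restriction on $f_{0,\e}$.

The condition also holds if $f_{0,\e}$ is supported in $\{|v|\le\e^{-\gamma}\}$, as in \cite[Theorem 1.7]{HI} and \cite[Corollary 3.3]{Iac}. Those two statements allow analytic data that only decay in $v$. They rely for this on \cite[Proposition 1.5]{HI}, whose conclusion implies that $(g_\e)$ is regular; we do not reprove that version of Grenier's theorem. With the same input, Theorem \ref{thm1} replaces their rates by $e^{-K/\e}$, for all $\gamma$ and $K$.
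\end{remark}

The exponential scale in the perturbation condition is optimal, and so is the one in the size condition when $d\ge3$.

\begin{thm}\label{thm2}
There are constants $c,C>0$, depending only on $d$, such that the following holds for small $\e$.
\begin{itemize}
\item[(a)] Let $d\ge2$. There are smooth equilibria $\mu_\e(v)$, supported in a fixed ball and converging uniformly as $\e\to0$, with this property. For every $\varphi\in(0,\frac12)$ there are a $C^1$ solution $f$ of \eqref{vp} and a time $t_*\le C\e\log(1/\varphi)$ such that
$$
W_2(f_0,\mu_\e)+\|f_0-\mu_\e\|_\infty\le\varphi,\qquad \dbl(f(t_*),\mu_\e)\ge c .
$$
\item[(b)] Let $d\ge3$. There is a smooth compactly supported equilibrium $\mu(v)$ with this property. For every $\varphi\in(0,c\e)$ there are a $C^1$ solution $f$ of \eqref{vp} and a time $t_*\le C\varphi$ such that
$$
W_2(f_0,\mu)\le\varphi,\qquad\|f_0\|_\infty\le C(\e/\varphi)^6,\qquad\dbl(f(t_*),\mu)\ge c .
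$$
\end{itemize}
In both cases $f$ is global in time, $\mathcal E(f_0)\le C$, and $f_0$ vanishes for $|v|>C$.
\end{thm}

Together, the two theorems determine all admissible rates.

\begin{cor}\label{cor}
Let $d\ge2$ and $\varphi:(0,1]\to(0,\frac12)$. The following are equivalent.
\begin{itemize}
\item[(i)] Whenever $(g_{0,\e})$ is as in Proposition \ref{grenier} and $(f_\e)$ are global bounded solutions with
$$
\sup_{\e,t}\big(\|f_\e(t)\|_\infty+\mathcal E(f_\e(t))\big)<\infty,\qquad W_2(f_{0,\e},g_{0,\e})\le\varphi(\e),
$$
the convergence \eqref{conv} holds for some $T>0$.
\item[(ii)] $\displaystyle\liminf_{\e\to0}\ \e\log\frac1{\varphi(\e)}>0$.
\end{itemize}
\end{cor}

\begin{remark}
With $\varphi=e^{-K/\e}$, part (a) of Theorem \ref{thm2} shows that the time of validity in Theorem \ref{thm1} cannot exceed a multiple of $K$. Part (b) shows that for $d\ge3$ the size condition cannot be relaxed to $\|f_\e\|_\infty\le e^{6K/\e}$. It also shows that without a size condition \emph{no} rate is admissible, whereas in dimension one measures are allowed \cite{HI1}.

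We do not determine the best value of $\kappa$. We also leave open whether the size condition is sharp for $d=2$, and whether the tail condition can be dropped for regular families with only a few finite moments.
\end{remark}

\section{Overview of the paper}

Theorem \ref{thm1} follows from a weak-strong estimate, Theorem \ref{thm:stab}, between a bounded solution $f$ and a strong solution $g$. The quantity to control is an $L^p$ norm of $E_f-E_g$ with respect to the measure $f$. Estimating it through $\|\rho_f\|_\infty$ would put that norm in the growth rate. We proceed instead as follows.

\begin{enumerate}
\item In Section \ref{sec:rep} we expand $f-g$ along the flow of $g$. Apart from the transported initial error and a small measure that accounts for fast particles, $f-g$ is the divergence of a displacement field. The characteristics of $f$ are never used. This is in the spirit of the representation of the density by Lions and Perthame \cite{LP}.

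\item The displacement field solves a kinetic equation, so its velocity average is small at small scales. The averaging lemma we need is of the classical type of \cite{GLPS,DLM}; it is proved in Section \ref{sec:av}, to keep track of the constants. Averaging effects were exploited for Vlasov--Poisson, in different ways, in \cite{HKR,Tae}.

\item In Section \ref{sec:boot} we split $E_f-E_g$ at a scale $r$. Above this scale only a mollification of $\rho_f$ matters, and it is bounded in terms of $\rho_g$ as long as $f$ is close to $g$. This idea comes from the theory of mean-field limits \cite{HJ,Laz}. Below the scale $r$, Step 2 gains a power of $r$, which absorbs every constant that depends on $f$.

\item Theorem \ref{thm1} is deduced in Section \ref{sec:thm}. Theorem \ref{thm2} and Corollary \ref{cor} are proved in Section \ref{sec:opt}.
\end{enumerate}

\section{Proofs of Steps 1, 2 and 3}

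In this section $C$ denotes constants that depend only on $d$. Our goal is the following estimate.

\begin{thm}\label{thm:stab}
There are $C,m\ge1$, depending only on $d$, with the following property. Let $\e\in(0,1]$, $\omega\ge1/\e$, $M,R\ge1$ and $T>0$. Let $g$ be a strong solution and $f$ a bounded solution of \eqref{vp} on $[0,T]$, with
$$
\|\na_xE_g\|_\infty\le\omega^2,\qquad\|f\|_\infty\le M .
$$
Set
$$
\Theta:=MR\,\omega\,e^{\omega T},\qquad
D_0:=\dbl(f_0,g_0)+\min\Big\{\int_{|v|>R}f_0,\ \int_{|v|>R}g_0\Big\}.
$$
Then
\begin{equation}\label{stab}
\sup_{t\in[0,T]}\dbl(f(t),g(t))\le C\,\Theta^m\,D_0^{1/2}.
\end{equation}
\end{thm}

\begin{remark}\label{rem:uniq}
If $f_0=g_0$ has a finite moment of order larger than $2m$, letting $R\to\infty$ gives $f=g$. Thus weak-strong uniqueness holds among bounded solutions in all dimensions, with no energy or renormalization assumption. By contrast, in $\br^3$ bounded solutions of finite energy are not unique in general \cite{HWX}. The weak-strong estimate of Lafleche and Saffirio \cite{LS} is of a different kind: it requires a bound on $\na_vg$ and closeness in $L^1$.
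\end{remark}

Throughout the proof we write
$$
p:=\frac{2d}{2d-1},\qquad p'=2d,\qquad \mathsf e:=E_f-E_g,\qquad D(t):=\dbl(f(t),g(t)).
$$
Since $E_g$ has mean zero and $\rho_g=1+\e^2\div E_g$, we have
\begin{equation}\label{gbounds}
\|E_g\|_\infty\le A:=\sqrt d\,\omega^2,\qquad\|\rho_g\|_\infty\le(d+1)\e^2\omega^2 .
\end{equation}
We set $\bar R:=R+AT+2\omega$, and note that $M\bar R\le C\Theta$. The main unknowns are
\begin{equation}\label{defb}
b(t):=\Big(\int_{|v|\le\bar R}|\mathsf e(t,x)|^pf(t,x,v)\,dx\,dv\Big)^{1/p},\qquad I(t):=\int_0^te^{\omega(t-s)}b(s)\,ds .
\end{equation}
The Coulomb kernel belongs to $L^p(\bt^d)$, because $(d-1)p<d$. Hence $\mathsf e\in L^\infty_tL^p_x$, and $b$ is bounded.

\subsection{Expansion along the flow of the strong solution}\label{sec:rep}

Let $\Phi_{t,s}=(X_{t,s},V_{t,s})$ be the flow of the vector field $(v,E_g)$ from time $s$ to time $t$. It is $C^1$ and preserves Lebesgue measure. Testing \eqref{weak} with functions that are constant along this flow gives $g(t)=(\Phi_{t,s})_\#g(s)$. Along a solution $(\delta X,\delta V)$ of the linearized characteristic system, the quantity $\omega|\delta X|+|\delta V|$ grows at most at the exponential rate $\omega$. Therefore, for $0\le s\le t\le T$,
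\begin{equation}\label{flow}
|\pt_vX_{t,s}|\le\omega^{-1}e^{\omega(t-s)},\qquad|\pt_v\Phi_{t,s}|\le e^{\omega(t-s)},\qquad\operatorname{Lip}\Phi_{t,s}\le2\Theta .
\end{equation}

Fix a smooth nonincreasing function $\chi_1$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[2,\infty)$, with $|\chi_1'|\le1$. Define
$$
\chi(t,v):=\chi_1\Big(\frac{|v|-R-At}{\omega}\Big).
$$
By \eqref{gbounds},
\begin{equation}\label{chi}
|\na_v\chi|\le\omega^{-1},\qquad q:=\pt_t\chi+E_g\cdot\na_v\chi\ge0 .
\end{equation}
The displacement field $\Xi=(\xi,\xi')$, with values in $\br^d\times\br^d$, and the velocity average of its first component are
\begin{equation}\label{defxi}
\Xi(t,z):=\int_0^t\big[(\pt_v\Phi_{t,s})\,\mathsf e(s)\,\chi(s)f(s)\big](\Phi_{s,t}(z))\,ds,\qquad\Pi(t,x):=\int_{\br^d}\xi(t,x,v)\,dv .
\end{equation}

\begin{lem}\label{lem:rep}
The following statements hold on $[0,T]$.
\begin{enumerate}
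\item The field $\Xi$ vanishes for $|v|>\bar R$, and $\|\Xi(t)\|_{L^1}\le I(t)$, $\|\Xi(t)\|_{L^p}\le M^{1/p'}I(t)$.
\item After extension by zero to $t<0$, we have in the sense of distributions
\begin{equation}\label{eqxi}
\pt_t\xi_j+v\cdot\na_x\xi_j=\xi_j'-\div_v(E_g\,\xi_j),\qquad j=1,\dots,d .
\end{equation}
\item There is a measure $\sigma(t)$ with $\|\sigma(t)\|_\TV\le2D_0+2\omega^{-1}I(t)$ such that
\begin{equation}\label{rep}
f(t)-g(t)=(\Phi_{t,0})_\#(f_0-g_0)-\div_{x,v}\Xi(t)+\sigma(t).
\end{equation}
In particular,
\begin{equation}\label{DI}
D(t)\le4\Theta D_0+3I(t).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
1. The function $\chi(s)$ is supported in $\{|v|\le R+As+2\omega\}$, and $|V_{t,s}-v|\le A(t-s)$. This gives the claim on the support. Since $f(s)$ is a probability density bounded by $M$, we have $\|\mathsf e\chi f\|_{L^1}\le b$ and $\|\mathsf e\chi f\|_{L^p}\le M^{1/p'}b$. The two bounds follow from \eqref{flow} and the preservation of volume.

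2. We have
$$
\xi(t,\Phi_{t,0}(z))=\int_0^t\big[(\pt_vX_{t,s})\,\mathsf e(s)\chi(s)f(s)\big](\Phi_{s,0}(z))\,ds .
$$
Now $\pt_vX_{t,t}=0$ and $\pt_t\pt_vX_{t,s}=\pt_vV_{t,s}$. Hence, for almost every $z$, this function of $t$ is absolutely continuous, vanishes at $t=0$, and has derivative $\xi'(t,\Phi_{t,0}(z))$. As the flow is $C^1$ and preserves volume, this is \eqref{eqxi}.

3. Let $\phi\in C^1(Z)$ be bounded with bounded gradient. Take $\psi(s,z)=\chi(s,v)\phi(\Phi_{t,s}(z))$ in \eqref{weak}. The second factor is annihilated by $\pt_s+v\cdot\na_x+E_g\cdot\na_v$, so
\begin{equation}\label{dual}
\int\phi\,\chi(t)f(t)=\int(\phi\circ\Phi_{t,0})\chi(0)f_0+\int\na\phi\cdot\Xi(t)+\int_0^t\!\!\int(\phi\circ\Phi_{t,s})\,(q+\mathsf e\cdot\na_v\chi)f\,ds .
\end{equation}
This is \eqref{rep}, with
$$
\sigma(t):=(1-\chi(t))f(t)-(\Phi_{t,0})_\#\big[(1-\chi(0))f_0\big]+\int_0^t(\Phi_{t,s})_\#\big[(q+\mathsf e\cdot\na_v\chi)f(s)\big]\,ds .
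$$
The choice $\phi=1$ in \eqref{dual} gives
$$
\int(1-\chi(t))f(t)+\int_0^t\!\!\int qf\,ds=\int(1-\chi(0))f_0-\int_0^t\!\!\int\mathsf e\cdot\na_v\chi\,f\,ds .
$$
Both integrands on the left are nonnegative, by \eqref{chi}. Therefore
$$
\|\sigma(t)\|_\TV\le2\int(1-\chi(0))f_0+2\int_0^t\!\!\int|\mathsf e||\na_v\chi|f\,ds\le2D_0+\frac2\omega\int_0^tb(s)\,ds .
$$
In the last step we used that $1-\chi(0)$ takes values in $[0,1]$, is $1$-Lipschitz, and vanishes for $|v|\le R$. Finally, \eqref{DI} follows from \eqref{rep}, \eqref{flow} and Point 1.
\end{proof}

\subsection{Elliptic and averaging estimates}\label{sec:av}

Let $\cK$ be the kernel of $\na\Delta^{-1}$ on $\bt^d$, so that $\e^2E_f=\cK*\rho_f$. It satisfies $|\cK(x)|\le C|x|^{1-d}$ and $|\na\cK(x)|\le C|x|^{-d}$. By the Calder\'on--Zygmund theorem, $h\mapsto\cK*\div h$ is bounded on $L^p(\bt^d)$.

Fix a smooth even probability density $\eta$ supported in $\{|x|<\frac12\}$. For $r\in(0,1]$, let $J_r$ be the convolution in $x$ with $\eta_r:=r^{-d}\eta(\cdot/r)$.

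\begin{lem}\label{lem:ell}
For every finite signed measure $\nu$ on $\bt^d$,
$$
\|\cK*\nu\|_{L^p}\le C\|\nu\|_\TV^{1/2}\|\nu\|_*^{1/2}\le C\|\nu\|_\TV,\qquad\|(1-J_r)\cK*\nu\|_{L^p}\le Cr^{1/2}\|\nu\|_\TV .
$$
\end{lem}

\begin{proof}
We use the bound on $\cK$ where $|x|\le2|h|$, and the bound on $\na\cK$ elsewhere. This gives
$$
\|\cK(\cdot+h)-\cK\|_{L^p}\le C|h|^{1-d/p'}=C|h|^{1/2},
$$
and the last estimate of the lemma follows.

Next, let $\|\zeta\|_{L^{p'}}\le1$. By the bound just proved, $\psi(y):=\int\zeta(x)\cdot\cK(x-y)\,dx$ has norm at most $C$ in $C^{1/2}$. Writing $\psi=(1-J_s)\psi+J_s\psi$ with $s\in(0,1]$, we find
$$
\Big|\int\psi\,d\nu\Big|\le C\big(s^{1/2}\|\nu\|_\TV+s^{-1/2}\|\nu\|_*\big).
$$
The choice $s=\|\nu\|_*/\|\nu\|_\TV$ gives the first estimate.
\end{proof}

\begin{lem}\label{lem:av}
Let $t_1>0$. Let $u,h_0,h_1\in L^p((-\infty,t_1)\times Z)$ vanish for $t<0$ and for $|v|>\bar R$, and suppose that
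$$
\pt_tu+v\cdot\na_xu=h_0+\div_vh_1 .
$$
Then $\bar u:=\int u\,dv$ satisfies, for all $r\in(0,1]$,
$$
\|(1-J_r)\bar u\|_{L^p((0,t_1)\times\bt^d)}\le C\bar R^{1/2}r^{\frac1{4d}}\big(\|u\|_{L^p}+\|h_0\|_{L^p}+\|h_1\|_{L^p}\big).
$$
\end{lem}

\begin{proof}
Extend all functions by zero to $t\ge t_1$. For $\beta\ge1$ and $j=0,1$, set
$$
\cA_jh(t,x):=\int_0^\infty s^je^{-\beta s}\int_{|v|\le\bar R}h(t-s,x-sv,v)\,dv\,ds .
$$
Add $\beta u$ to both sides of the equation, apply Duhamel's formula and integrate in $v$. An integration by parts in $v$ gives
\begin{equation}\label{duh}
\bar u=\cA_0(\beta u+h_0)+\div_x\cA_1h_1\qquad\text{for }t<t_1 .
\end{equation}
Let $P_N$, $N=1,2,4,\dots$, be smooth Littlewood--Paley projections on the frequencies $N/2\le|k|\le2N$, whose sum is the identity on functions of mean zero.

The norm of $P_N\cA_j$ from $L^1(\br\times Z)$ to $L^1(\br\times\bt^d)$ is at most $C\beta^{-1-j}$. To bound it in $L^2$, we take the Fourier transform in $(t,x)$:
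$$
\widehat{\cA_jh}(\tau,k)=\int_{|v|\le\bar R}\frac{\widehat h(\tau,k,v)\,dv}{(\beta+i\tau+2\pi ik\cdot v)^{1+j}} .
$$
Integrating first in the direction of $k$, we see that
$$
\int_{|v|\le\bar R}\frac{dv}{|\beta+i\tau+2\pi ik\cdot v|^{2+2j}}\le\frac{C\bar R^{d-1}}{\beta^{1+2j}|k|}.
$$
By the Cauchy--Schwarz inequality and Plancherel's theorem, the $L^2$ operator norm of $P_N\cA_j$ is at most $C\beta^{-1-j}(\bar R^{d-1}\beta/N)^{1/2}$. By the Riesz--Thorin theorem, its $L^p$ operator norm is at most
$$
C\beta^{-1-j}\big(\bar R^{d-1}\beta/N\big)^{\frac1{2d}} .
$$

We now apply $P_N$ to \eqref{duh} with $\beta=N^{1/2}$. By Bernstein's inequality the divergence costs a factor $CN=C\beta^2$. Thus
$$
\|P_N\bar u\|_{L^p}\le C\bar R^{1/2}N^{-\frac1{4d}}\big(\|u\|_{L^p}+\|h_0\|_{L^p}+\|h_1\|_{L^p}\big).
$$
Finally, $1-J_r$ annihilates constants, and $\|(1-J_r)P_N\bar u\|_{L^p}\le C\min\{1,rN\}\|P_N\bar u\|_{L^p}$. Summing over $N$ proves the lemma.
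\end{proof}

\subsection{The weak-strong stability estimate}\label{sec:boot}

The key point is that the coefficient $C_1\omega$ in the next lemma does not depend on $M$ or $R$.

\begin{lem}\label{lem:key}
Let $r\in(0,1]$ and $t_1\in(0,T]$, and assume that
\begin{equation}\label{boot}
D(s)\le r^{d+1}/\Theta\qquad\text{for all }s\in[0,t_1].
\end{equation}
Then, with a constant $C_1$ depending only on $d$, we have for all $t\in[0,t_1]$
\begin{equation}\label{key}
b(t)\le C_1\,\omega\,I(t)+C\Theta^{d+2}\Big((\Theta D_0)^{1/2}+r^{1/2}I(t)+\|(1-J_r)\Pi(t)\|_{L^p}\Big).
\end{equation}
\end{lem}

\begin{proof}
\emph{The mollified density.} Let $0\le s\le t\le t_1$ and $x\in\bt^d$. By \eqref{flow}, the function $z\mapsto\eta_r(x-X_{t,s}(z))$ and its gradient are bounded by $Cr^{-d-1}\Theta$. Moreover $(X_{t,s})_\#g(s)=\rho_g(t)$. Using \eqref{gbounds}, \eqref{boot} and $\e\omega\ge1$, we get
\begin{equation}\label{coarse}
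J_r\big[(X_{t,s})_\#f(s)\big]\le J_r\rho_g(t)+Cr^{-d-1}\Theta D(s)\le C\e^2\omega^2=:\bar\rho,
\end{equation}
where $\bar\rho\ge1$. By Jensen's inequality and the evenness of $\eta$, it follows that
\begin{equation}\label{jensen}
\int|J_r\zeta|^a(X_{t,s})\,f(s)\le\bar\rho\,\|\zeta\|_{L^a}^a\qquad\text{for all }a\in[1,\infty),\ \zeta\in L^a(\bt^d).
\end{equation}

\emph{The field.} Integrating \eqref{rep} in $v$ gives
\begin{equation}\label{field}
\e^2\mathsf e(t)=\cK*\nu(t)-\cK*\div\Pi(t)+\cK*\rho_{\sigma(t)},\qquad\nu(t):=(X_{t,0})_\#(f_0-g_0).
\end{equation}
Here $\|\nu(t)\|_\TV\le2$ and $\|\nu(t)\|_*\le2\Theta D_0$. By Lemma \ref{lem:ell}, $\|\cK*\nu(t)\|_{L^p}\le C(\Theta D_0)^{1/2}$. We shall also use that $D_0\le3$, so that $D_0\le C(\Theta D_0)^{1/2}$.

\emph{Large scales.} Let $\zeta\in L^{p'}(\bt^d;\br^d)$. By \eqref{defxi}, \eqref{flow}, H\"older's inequality and \eqref{jensen},
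$$
\Big|\int\zeta\cdot J_r\Pi(t)\,dx\Big|=\Big|\int_0^t\!\!\int(J_r\zeta)(X_{t,s})\cdot(\pt_vX_{t,s})\,\mathsf e\,\chi f\,ds\Big|\le\omega^{-1}\bar\rho^{1/p'}I(t)\,\|\zeta\|_{L^{p'}} .
$$
Hence $\|J_r\Pi(t)\|_{L^p}\le\omega^{-1}\bar\rho^{1/p'}I(t)$. We insert this in \eqref{field}, and use the Calder\'on--Zygmund estimate, Lemma \ref{lem:ell} and the bound on $\sigma$:
\begin{equation}\label{low}
\e^2\|J_r\mathsf e(t)\|_{L^p}\le C\Big((\Theta D_0)^{1/2}+\omega^{-1}\bar\rho^{1/p'}I(t)\Big).
\end{equation}

\emph{Small scales.} In the same way, \eqref{field} and Lemma \ref{lem:ell} give
\begin{equation}\label{high}
\e^2\|(1-J_r)\mathsf e(t)\|_{L^p}\le C\Big((\Theta D_0)^{1/2}+r^{1/2}I(t)+\|(1-J_r)\Pi(t)\|_{L^p}\Big).
\end{equation}

\emph{Conclusion.} Write $\mathsf e=J_r\mathsf e+(1-J_r)\mathsf e$ in the definition of $b$. We estimate the first part by \eqref{jensen} with $s=t$, and the second by $\int_{|v|\le\bar R}f\,dv\le CM\bar R^d\le C\Theta^d$. Since $\bar\rho\le C\Theta^2$ and $d\ge2$, this gives
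$$
b\le\bar\rho^{1/p}\|\mathsf e\|_{L^p}+C\Theta^d\|(1-J_r)\mathsf e\|_{L^p}\le\bar\rho^{1/p}\|J_r\mathsf e\|_{L^p}+C\Theta^d\|(1-J_r)\mathsf e\|_{L^p}.
$$
Now \eqref{key} follows from \eqref{low} and \eqref{high}, because $\e^{-2}\bar\rho=C\omega^2$ and $\e^{-2}\le\omega^2\le\Theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Assume first that \eqref{boot} holds for some $r$ and $t_1$. Set $\lambda:=(2C_1+3)\omega$. For a function $h$ of time, write $[h]:=\|e^{-\lambda t}h\|_{L^p(0,t_1)}$. Then $[1]\le1$, and the inequalities of Young and H\"older give
\begin{equation}\label{young}
[I]\le\frac{[b]}{\lambda-\omega}=\frac{[b]}{2(C_1+1)\omega},\qquad\sup_{t\le t_1}I(t)\le e^{\lambda T}[b].
\end{equation}

By \eqref{eqxi}, we may apply Lemma \ref{lem:av} to
$$
u=e^{-\lambda t}\xi_j,\qquad h_0=e^{-\lambda t}(\xi_j'-\lambda\xi_j),\qquad h_1=-E_g\,u .
$$
By Lemma \ref{lem:rep} and \eqref{gbounds}, their $L^p$ norms are at most $C\omega^2M^{1/p'}[I]$. Therefore
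$$
\big[\|(1-J_r)\Pi\|_{L^p_x}\big]\le C\bar R^{1/2}M^{1/p'}\omega^2r^{\frac1{4d}}[I]\le C\Theta^3r^{\frac1{4d}}[I].
$$
Inserting this in \eqref{key}, we obtain
$$
[b]\le\big(C_1\omega+C_2\Theta^{d+5}r^{\frac1{4d}}\big)[I]+C\Theta^{d+3}D_0^{1/2},
$$
where $C_2\ge1$ depends only on $d$. We now fix
$$
r:=\big(C_2\Theta^{d+5}\big)^{-4d}.
$$
The coefficient of $[I]$ is then at most $(C_1+1)\omega$. By \eqref{young}, the first term on the right is at most $\frac12[b]$. Since $[b]$ is finite, we conclude that $[b]\le C\Theta^{d+3}D_0^{1/2}$. Also $e^{\lambda T}\le\Theta^{2C_1+3}$. In view of \eqref{young} and \eqref{DI}, we have shown that \eqref{boot} implies
\begin{equation}\label{improved}
\sup_{t\le t_1}D(t)\le B:=C_3\Theta^{m_1}D_0^{1/2},\qquad m_1:=2C_1+d+6,
\end{equation}
where $C_3\ge2$ depends only on $d$.

Suppose that $B\le r^{d+1}/(2\Theta)$. The function $D$ is continuous and $D(0)\le D_0\le B$. By \eqref{improved}, $D$ cannot reach the value $r^{d+1}/\Theta$. Hence \eqref{boot} holds with $t_1=T$, and $D\le B$ on $[0,T]$.

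If instead $B>r^{d+1}/(2\Theta)$, then $D\le2\le4\Theta r^{-d-1}B$ on $[0,T]$. In both cases \eqref{stab} holds with $m:=m_1+1+4d(d+1)(d+5)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm}

Let $m$ be given by Theorem \ref{thm:stab}, and set $\kappa:=1/(24m)$. We apply that theorem to $f_\e$ and $g_\e$ with
$$
\omega=\Lambda/\e,\qquad M=R=e^{\kappa K/\e}.
$$
Since $T\le\kappa K/\Lambda$, we have $\Theta\le\Lambda\e^{-1}e^{3\kappa K/\e}$. The assumptions give $D_0\le2e^{-K/\e}$. Thus, for small $\e$,
\begin{equation}\label{close}
\sup_{t\le T}\dbl(f_\e(t),g_\e(t))\le C(\Lambda/\e)^me^{-3K/(8\e)}\le e^{-K/(4\e)} .
\end{equation}

The map $(x,v)\mapsto(x,v-\cC_\e(t,x))$ has Lipschitz constant at most $1+\|\na_x\cC_\e\|_\infty$. As in \cite[Lemma 4.1]{HI}, filtering therefore multiplies $\dbl$ and $W_1$ by at most this factor. If $\mathrm{dist}$ denotes either distance, we get
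\begin{equation}\label{triangle}
\mathrm{dist}(\widetilde f_\e,g)\le\big(1+\|\na_x\cC_\e\|_\infty\big)\,\mathrm{dist}(f_\e,g_\e)+W_1(\widetilde g_\e,g).
\end{equation}
With \eqref{close} and Definition \ref{def:reg}, this proves the convergence in $\dbl$.

It remains to estimate $W_1(f_\e,g_\e)$ under the moment assumption. By \eqref{gbounds}, the flow of $g_\e$ changes velocities by at most $\sqrt d\,\Lambda^2T\e^{-2}$. Hence, for small $\e$,
$$
S:=2+\sup_{t\le T}\int|v|^2\big(f_\e(t)+g_\e(t)\big)\le Ce^{\kappa K/\e}.
$$
Let $\phi$ be $1$-Lipschitz with $\phi(0,0)=0$, and let $\phi_L$ be its truncation at the levels $\pm L$, with $L\ge1$. Then $|\phi-\phi_L|\le\phi^2/L\le C(1+|v|^2)/L$. By Kantorovich duality,
$$
W_1(f_\e(t),g_\e(t))\le L\,\dbl(f_\e(t),g_\e(t))+CS/L .
$$
Take $L=e^{K/(8\e)}$. By \eqref{close} and $\kappa\le1/24$, the right-hand side tends to $0$ uniformly on $[0,T]$. Together with \eqref{triangle}, this proves \eqref{conv}. \qed

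\section{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}\label{sec:opt}

By Remark \ref{rem:uniq}, the solutions constructed below are the only bounded solutions with their initial data.

\subsection{Optimality of the rate}

Part (a) is a quantitative form of the result of Han-Kwan and Hauray \cite{HKH}. The mechanism, a two-stream instability at the Debye scale that develops in logarithmic time, is the one used there; see also \cite{GS,Bar}. We give a short direct proof, which produces compactly supported data for every small $\e$. It describes the solution through its level curves, as in water-bag models.

Let $\mu_1$ be a smooth even probability density on $\br$, supported in $\{1\le|u|\le2\}$. We denote by $\langle\cdot\rangle$ the mean over one period in $y$.

\begin{lem}\label{lem:ancient}
There are $k,\lambda>0$ and a $C^1$ solution $F\ge0$ of
$$
\pt_sF+v\pt_yF+G\pt_vF=0,\qquad\pt_yG=\int_\br F\,dv-1,\qquad\langle G\rangle=0,
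$$
defined for $s<0$ and $\frac{2\pi}k$-periodic in $y$, with the following properties. It vanishes for $|v|>3$, it satisfies $\|F(s)-\mu_1\|_\infty+\|G(s)\|_\infty\le Ce^{\lambda s}$, and for some $s_1<0$
\begin{equation}\label{drop}
\Big\langle\int v^2F(s_1)\,dv\Big\rangle<\int v^2\mu_1\,dv .
\end{equation}
\end{lem}

\begin{proof}
For $k\in\br$ and $z>0$, let
$$
\cD(k,z):=1+\int\frac{\mu_1(u)\,du}{(z+iku)^2}.
$$
This function is real and even in $k$, and $|\cD-1|\le z^{-2}$. As $z\to0$, $\cD(\frac14,z)$ tends to $1-16\int\mu_1u^{-2}\,du<0$. So the set of $z>0$ such that $\cD(k,z)=0$ for some $k>0$ is a nonempty subset of $(0,1]$. Choose a zero $(k,\lambda)$, with $k>0$, such that $2\lambda$ exceeds the supremum of this set. Then
\begin{equation}\label{nonres}
\inf\big\{|\cD(jk,n\lambda)|\ :\ n\ge2,\ 1\le|j|\le n\big\}>0,
\end{equation}
since none of these numbers vanishes and all but finitely many exceed $\frac12$.

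We look for functions $w(s,y,u)$ and $G(s,y)$ such that
\begin{equation}\label{waterbag}
\pt_sw+(u+w)\pt_yw=G,\qquad\pt_yG=-\int\mu_1'\,w\,du .
\end{equation}
Let $\mathcal B$ be the Banach algebra of series
$$
w=\sum_{n\ge1}\sum_{|j|\le n}w_{n,j}(u)\,e^{n\lambda s+ijky},\qquad w_{n,-j}=\overline{w_{n,j}},
$$
with norm $\sum_{n,j}(\|w_{n,j}\|_\infty+\|w'_{n,j}\|_\infty)$. We expand $G$ in the same way, with constant coefficients. For a small $\alpha>0$, set
$$
w_{n,0}=G_{n,0}=0,\qquad G_{1,\pm1}=\alpha,\qquad w_{1,\pm1}=\frac\alpha{\lambda\pm iku}.
$$
An integration by parts gives $\int\mu_1'(n\lambda+ijku)^{-1}du=ijk\,(\cD(jk,n\lambda)-1)$. Hence the components of \eqref{waterbag} with $j=0$ or $n=1$ are satisfied, and the others are equivalent to
$$
G_{n,j}=\frac1{2\cD(jk,n\lambda)}\int\frac{\mu_1'\,(w^2)_{n,j}}{n\lambda+ijku}\,du,\qquad
w_{n,j}=\frac{G_{n,j}-\frac12ijk\,(w^2)_{n,j}}{n\lambda+ijku}.
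$$
Since $|j|\le n$, the functions $(n\lambda+ijku)^{-1}$ and $jk(n\lambda+ijku)^{-1}$ are bounded in $C^1(\br)$, uniformly in $n$ and $j$. By \eqref{nonres}, the system thus has the form $w=\alpha w^{(1)}+\mathcal L(w^2)$, with $w^{(1)}\in\mathcal B$ and $\mathcal L$ a bounded linear operator on $\mathcal B$. For small $\alpha$, the contraction principle gives a solution of norm at most $\frac12$. For $s<0$ the series can be differentiated term by term, so \eqref{waterbag} holds.

The map $u\mapsto u+w(s,y,u)$ is an increasing diffeomorphism of $\br$. We may therefore define a $C^1$ function $F$ by
$$
F\big(s,y,u+w(s,y,u)\big):=\mu_1(u).
$$
Differentiating this identity in $s$ and $y$, and using \eqref{waterbag}, gives the Vlasov equation. Moreover
$$
\int F\,dv=\int\mu_1(1+\pt_uw)\,du=1+\pt_yG .
$$
The support property and the decay follow from $|w|\le\frac12e^{\lambda s}$ and $\sum|G_{n,j}|<\infty$.

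Finally, the energy is conserved. Letting $s\to-\infty$ identifies its value:
$$
\Big\langle\int v^2F(s)\,dv\Big\rangle+\langle G(s)^2\rangle=\int v^2\mu_1\,dv .
$$
Since $G=2\alpha e^{\lambda s}\cos(ky)+O(e^{2\lambda s})$, there is $s_1<0$ with $G(s_1)\not\equiv0$. This gives \eqref{drop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Write $v=(v_1,v')$, and fix a smooth compactly supported probability density $\mu_2(v')$. Let
$$
a=a_\e:=\frac k{2\pi\e}\Big/\Big\lceil\frac k{2\pi\e}\Big\rceil .
$$
Then $a_\e\to1$, and $a_\e\in[\frac12,1]$ for small $\e$. For $s_0<s_1$, define
$$
\mu_\e(v):=\frac1a\,\mu_1\Big(\frac{v_1}a\Big)\mu_2(v'),\qquad
f(t,x,v):=\frac1a\,F\Big(s_0+\frac t\e,\frac{x_1}{a\e},\frac{v_1}a\Big)\mu_2(v').
$$
By the choice of $a$, the function $f$ is $1$-periodic in $x_1$. It solves \eqref{vp} up to the time $t_*:=\e(s_1-s_0)$, with field $(a\e^{-1}G,0,\dots,0)$, and its energy is bounded. It extends to a global $C^1$ solution, because a one-dimensional field is bounded by $\e^{-2}$, so that the support in velocity stays bounded on bounded time intervals.

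Since the supports lie in a fixed compact set,
$$
W_2(f_0,\mu_\e)^2\le C\|f_0-\mu_\e\|_\infty\le Ce^{\lambda s_0}.
$$
The required smallness thus holds with $s_1-s_0=C\log(1/\varphi)$, for a large enough $C$. Testing against $\min\{v_1^2,9\}/9$ and using \eqref{drop}, we obtain $\dbl(f(t_*),\mu_\e)\ge c$.
\end{proof}

\subsection{Necessity of the size condition}

For part (b) we gather the charge of each cell of a fine lattice into a tiny cloud. The clouds expand at once, and turn their potential energy into kinetic energy.

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
It suffices to treat $d=3$; for $d>3$ one multiplies by a fixed profile in the remaining velocities. Let $\mu$ be a smooth probability density supported in the unit ball of $\br^3$. Given $Q\in(0,1)$ and a large $L$, consider on $(\br/L\bz)^3\times\br^3$ the system
$$
\pt_sF+v\cdot\na_yF+G\cdot\na_vF=0,\qquad G=Q\na\Delta^{-1}(\rho_F-L^{-3}),\qquad F(0,y,v)=\mu(y)\mu(v).
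$$
Smooth data with compact support in velocity give global classical solutions \cite{BR}. The quantity
$$
\int|v|^2F\,dy\,dv+Q\,P(s),\qquad P(s):=Q^{-2}\int|G(s)|^2\,dy,
$$
is conserved. By scaling, the Green function of this torus and its gradient are bounded by $C|y|^{-1}$ and $C|y|^{-2}$, uniformly in $L$. Since $\rho_F$ has mass one, it follows that
$$
\|G\|_\infty\le CQ\|\rho_F\|_\infty^{2/3},\qquad P\le C\|\rho_F\|_\infty^{1/3}.
$$
Testing $\div G(0)=Q(\mu-L^{-3})$ against $\mu$ gives $\|\mu\|_{L^2}^2-L^{-3}\le P(0)^{1/2}\|\na\mu\|_{L^2}$. Hence $P(0)\ge c_0>0$ for large $L$, with $c_0$ independent of $Q$ and $L$.

As long as $F$ is supported in $\{|v|\le2\}$, we have $\|G\|_\infty\le C_*Q$, where $C_*$ depends only on $\mu$. Let $s_1\ge1$, and suppose that $C_*Qs_1^2\le\frac12$ and $L>2+4s_1$. By continuity, $F$ is then supported in $\{|v|\le\frac32\}$ on $[0,s_1]$. Lift to $\br^3$ a characteristic $(Y,V)$ issued from the support of $F(0)$. It satisfies $|Y(s_1)|<L/2$ and
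$$
|Y(s_1)-s_1V(s_1)|\le1+\int_0^{s_1}s\,\|G(s)\|_\infty\,ds\le2 .
$$
At time $s_1$, the velocities present at a given point therefore lie in a ball of radius $2/s_1$. This gives $\|\rho_F(s_1)\|_\infty\le Cs_1^{-3}$, and so $P(s_1)\le C/s_1$. We fix $s_1$ such that $C/s_1\le c_0/2$, and then fix $Q$ as above. By conservation of energy, for all $L$ larger than some $L_0$,
\begin{equation}\label{gain}
\int|v|^2F(s_1)\,dy\,dv-\int|v|^2\mu\,dv\ge Qc_0/2 .
\end{equation}

Now let
$$
n:=\lceil2/\varphi\rceil,\qquad L:=Q(n\e)^2,\qquad\ell:=\frac1{nL},\qquad f(t,x,v):=L^3F\Big(\frac t\ell,\frac x\ell,v\Big).
$$
If $\varphi<c\e$ with $c$ small, then $L\ge L_0$. The function $f$ is $\frac1n$-periodic in $x$ and has mass one on $Z$. Since $\e^2\ell^{-2}Q=L^3$, it solves \eqref{vp} with field $\ell^{-1}G$, and $\e^2\|E_f(0)\|_{L^2}^2=QP(0)\le C$.

We have $\|f_0\|_\infty\le CL^3\le C(\e/\varphi)^6$. Also $f_0=\rho_{f_0}(x)\mu(v)$, and $\rho_{f_0}$ gives mass $n^{-3}$ to each cell of side $1/n$. Hence $W_2(f_0,\mu)\le\sqrt3/n\le\varphi$. At the time $t_*:=s_1\ell\le C\varphi$, testing against $\min\{|v|^2,4\}/4$ and using \eqref{gain} gives $\dbl(f(t_*),\mu)\ge Qc_0/8$.
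\end{proof}

\subsection{Proof of Corollary \ref{cor}}

If (ii) holds, then $\varphi(\e)\le e^{-K/\e}$ for some $K>0$ and all small $\e$. Statement (i) follows from Proposition \ref{grenier} and Theorem \ref{thm1}.

If (ii) fails, take $g_{0,\e}=\mu_\e$, and let $f_\e$ be given by Theorem \ref{thm2}(a) with $\varphi=\varphi(\e)$. These data satisfy the assumptions in (i). The correctors vanish, and $g$ is the equilibrium $\lim_{\e\to0}\mu_\e$. Along a sequence $\e\to0$ we have $t_*\le C\e\log(1/\varphi(\e))\to0$, while $W_1(f_\e(t_*),g)\ge c-o(1)$. So \eqref{conv} fails for every $T>0$. \qed

\begin{thebibliography}{99}

\bibitem{Ar} A.~A. Arsenev. Existence in the large of a weak solution of Vlasov's system of equations. \emph{Zh. Vychisl. Mat. i Mat. Fiz.} 15 (1975).

\bibitem{Bar} A. Baradat. Nonlinear instability in Vlasov type equations around rough velocity profiles. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020).

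\bibitem{BR} J. Batt and G. Rein. Global classical solutions of the periodic Vlasov--Poisson system in three dimensions. \emph{C. R. Acad. Sci. Paris S\'er. I} 313 (1991).

\bibitem{Br00} Y. Brenier. Convergence of the Vlasov--Poisson system to the incompressible Euler equations. \emph{Comm. Partial Differential Equations} 25 (2000).

\bibitem{DLM} R.~J. DiPerna, P.-L. Lions and Y. Meyer. $L^p$ regularity of velocity averages. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991).

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.} 76 (1988).

\bibitem{Gr96} E. Grenier. Oscillations in quasineutral plasmas. \emph{Comm. Partial Differential Equations} 21 (1996).

\bibitem{GPI} M. Griffin-Pickering and M. Iacobelli. Stability in quasineutral plasmas with thermalized electrons. arXiv:2307.07561.

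\bibitem{GS} Y. Guo and W.~A. Strauss. Nonlinear instability of double-humped equilibria. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 12 (1995).

\bibitem{HKH} D. Han-Kwan and M. Hauray. Stability issues in the quasineutral limit of the one-dimensional Vlasov--Poisson equation. \emph{Comm. Math. Phys.} 334 (2015).

\bibitem{HI1} D. Han-Kwan and M. Iacobelli. The quasineutral limit of the Vlasov--Poisson equation in Wasserstein metric. \emph{Commun. Math. Sci.} 15 (2017).

\bibitem{HI} D. Han-Kwan and M. Iacobelli. Quasineutral limit for Vlasov--Poisson via Wasserstein stability estimates in higher dimension. \emph{J. Differential Equations} 263 (2017). arXiv:1503.06097.

\bibitem{HKR} D. Han-Kwan and F. Rousset. Quasineutral limit for Vlasov--Poisson with Penrose stable data. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).

\bibitem{Hau} M. Hauray. Mean field limit for the one dimensional Vlasov--Poisson equation. \emph{S\'eminaire Laurent Schwartz, EDP et applications} (2012--2013).

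\bibitem{HJ} M. Hauray and P.-E. Jabin. Particle approximation of Vlasov equations with singular forces: propagation of chaos. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015).

\bibitem{HWX} F. Huang, J. Wu and H. Xiong. Sharp nonuniqueness for the three-dimensional Vlasov--Poisson system. arXiv:2612.09784.

\bibitem{Iac} M. Iacobelli. A new perspective on Wasserstein distances for kinetic problems. \emph{Arch. Ration. Mech. Anal.} 244 (2022). arXiv:2104.00963.

\bibitem{Iac26} M. Iacobelli. Quasineutral plasmas and the geometry of kinetic stability. arXiv:2605.28435.

\bibitem{LS} L. Lafleche and C. Saffirio. Uniqueness criteria for the Vlasov--Poisson system and applications to semiclassical analysis. arXiv:2303.10634.

\bibitem{Laz} D. Lazarovici. The Vlasov--Poisson dynamics as the mean field limit of extended charges. \emph{Comm. Math. Phys.} 347 (2016).

\bibitem{LP} P.-L. Lions and B. Perthame. Propagation of moments and regularity for the 3-dimensional Vlasov--Poisson system. \emph{Invent. Math.} 105 (1991).

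\bibitem{Loe} G. Loeper. Uniqueness of the solution to the Vlasov--Poisson system with bounded density. \emph{J. Math. Pures Appl.} 86 (2006).

\bibitem{Mas} N. Masmoudi. From Vlasov--Poisson system to the incompressible Euler system. \emph{Comm. Partial Differential Equations} 26 (2001).

\bibitem{Tae} S. Tae. Well-posedness for Vlasov--Poisson on low regularity $H^{s,p}$ spaces in all dimensions. arXiv:2606.15281.

\end{thebibliography}

\end{document}
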